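\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\meas}{meas}
\allowdisplaybreaks[2]
\title[Pair correlation for integrable quantum maps]{%
Metric Poissonian Pair Correlation for Integrable Quantum Maps:\\
The Case of a Fixed Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
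\begin{abstract}
We prove that, for a fixed smooth Hamiltonian on the sphere with non-vanishing frequency and twist, the eigenphases of the quantized time-$t$ map have Poissonian pair correlation for almost every $t$, along a set of Planck constants of density one. This removes the second parameter from a theorem of Zelditch [Comm. Math. Phys. 1998]. The exceptional Planck constants cannot in general be avoided.
\end{abstract}
\maketitle

\section{Introduction}

This paper treats the pair correlation form of the Berry--Tabor conjecture for integrable quantum maps, when the Hamiltonian is fixed and time is the only free parameter. We describe the model and the earlier work on it before stating the results.

Berry and Tabor \cite{BT} predicted that the spectrum of a typical integrable quantum system has the local statistics of a Poisson process. Zelditch \cite{Z} studied this prediction for quantum maps on the sphere. The Hamiltonian is a function $\phi(x)$ of an action variable, normalized so that $0\le x\le1$. At Planck constant $1/N$ the action operator $\widehat x$ has equally spaced eigenvalues, which we take to be $j/N$ with $1\le j\le N$. The time-$t$ map is quantized by $\exp(2\pi itN\phi(\widehat x))$. Its eigenphases are the numbers $ta_j$ modulo one, where
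\[
 a_j=a_{j,N}=N\phi(j/N),\qquad 1\le j\le N.
\]
Writing $\|\cdot\|$ for the distance to the nearest integer, we put
\[
 R_N(s,t)=\frac1N\,\sharp\Bigl\{1\le j\ne k\le N:\ \|t(a_j-a_k)\|\le\frac sN\Bigr\}.
\]
The pair correlation is Poissonian if $R_N(s,t)\to2s$ for all $s>0$.

\medskip

\noindent\textbf{Integrable systems.}
Poissonian pair correlation was proved for almost all flat two-tori by Sarnak \cite{Sar}, and under Diophantine conditions by Eskin, Margulis and Mozes \cite{EMM}. Marklof \cite{Mar} treated tori with a magnetic flux, and Kim, Marklof and Welsh \cite{KMW} recently considered three-dimensional boxes. All these spectra are values of quadratic forms. For a general Hamiltonian on the sphere, the basic result is the following.

\begin{theorem}[\cite{Z}]\label{thm:Z}
Let $\phi$ be smooth with $\phi''\ne0$. For almost every $(\alpha,\beta)$, the quantized time-one map of the Hamiltonian $\alpha\phi(x)+\beta x$ has Poissonian pair correlation along the sequence $N_m=\lfloor m(\log m)^5\rfloor$.
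\end{theorem}

Zelditch and Zworski \cite{ZZ} obtained a related result for phase shifts, again in a two-parameter family. The parameter $\alpha$ is the time, whereas $\beta$ changes the system. Averaging over $\beta$ adds an exact linear equation to the lattice point problem behind the variance. Without that equation the method does not apply, and it leaves the case of a prescribed Hamiltonian open.

\medskip

\noindent\textbf{One parameter.}
With $\phi$ fixed, we face a metric problem for the dilates of a triangular array. The metric theory of dilated sequences began with Rudnick and Sarnak \cite{RS}. For real sequences, Aistleitner, El-Baz and Munsch \cite{AEM} used moments of the Riemann zeta function to give criteria in terms of
\[
 \cE_N(\gamma)=\{1\le j,k,j',k'\le N:\ |a_j-a_k-a_{j'}+a_{k'}|\le\gamma\}.
\]
Further results are due to Rudnick and Technau \cite{RT} and to Kerr and Wang \cite{KW}. Among sequences of linear growth, $\alpha(n+\log n)$ was treated for almost every $\alpha$ by Tan, Zhang and Zhou \cite{TZZ}, and $\alpha n+\beta\log n$ for non-Liouville irrational $\alpha$ and $\beta\neq0$ by Yesha \cite{Y}.

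Two obstructions have to be excluded in our problem. If $\phi$ is affine, the eigenphases form an arithmetic progression. If many levels $a_j$ nearly coincide, so do the corresponding eigenphases, at all times. We measure these effects by
\[
 m_\phi(\tau)=\meas\{x\in[0,1]:|\phi''(x)|\le\tau\}
\]
and
\[
 Q_N(s)=\frac1N\,\sharp\Bigl\{1\le j\ne k\le N:\ |a_j-a_k|\le\frac sN\Bigr\}.
\]
We call the spectrum \emph{asymptotically simple} if $Q_N(s)\to0$ for all $s>0$. This is automatic when $\phi'$ has no zero, because then $|a_j-a_k|\gg1$ for $j\neq k$.

\begin{theorem}\label{thm:main}
Let $\phi\in C^5[0,1]$ be real-valued, with $\phi''\ne0$ almost everywhere.
\begin{enumerate}
\item We have $R_N(s,\cdot)\to2s$ in $L^1(I)$, for all $s>0$ and all compact intervals $I\subset(0,\infty)$, if and only if the spectrum is asymptotically simple.
\item Suppose that the spectrum is asymptotically simple and that $m_\phi(\tau)\ll\tau^\kappa$ for some $\kappa>0$. Then there is $\delta>0$ with the following property. For almost every $t\in\RR$ there is a set $\mathcal X_t\subset\NN$ such that $\sharp(\mathcal X_t\cap[1,X])\le X^{1-\delta}$ for all $X\ge1$, and
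\[
 \lim_{N\to\infty,\ N\notin\mathcal X_t}R_N(s,t)=2s\qquad\text{for all }s>0.
\]
\end{enumerate}
\end{theorem}

The bound on $m_\phi$ holds if $\phi''$ has no zero, and also if $\phi$ is analytic on $[0,1]$ and not affine. The next proposition deals with Hamiltonians whose frequency $\phi'$ may vanish, and shows that $\mathcal X_t$ cannot be omitted.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item Let $\phi\in C^5[0,1]$, and suppose that $\phi''$ has no zero. Denote by $\sigma(x)$ the second solution $x'$ of $\phi(x')=\phi(x)$, when there is one. If $\phi$ is monotone, or if $\sigma''\ne0$ almost everywhere on the domain of $\sigma$, then the spectrum is asymptotically simple.
\item Let $\phi(x)=(1+x)^2$. For almost every $t>0$ there is $s>0$ such that $R_N(s,t)$ does not tend to $2s$ along the full sequence of integers $N$.
\end{enumerate}
\end{proposition}

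For a real even function $g$ of compact support, define
\begin{equation}\label{eq:smooth}
 R_N^\circ(g,t)=\frac1N\sum_{1\le j\ne k\le N}\ \sum_{\ell\in\ZZ\setminus\{0\}}g\bigl(N(t(a_j-a_k)-\ell)\bigr).
\end{equation}
The omitted term $\ell=0$ is the one measured by $Q_N$. Theorem~\ref{thm:main} is deduced from the following estimate.

\begin{theorem}\label{thm:mean}
There is an absolute constant $\eta>0$ with the following property. Let $\|\phi\|_{C^5[0,1]}\le B$, let $I=[a,b]$ with $0<a<b$, and let $g\in C_c^\infty(\RR)$ be real and even. Then
\[
 \int_I\Bigl|R_N^\circ(g,t)-\int_\RR g(x)\dd x\Bigr|\dd t\ll_{B,I,g}N^{-\eta}+m_\phi(N^{-\eta}).
\]
\end{theorem}

The implied constant depends on $\phi$ only through $B$. Hence $\phi$ may vary with $N$, as it does when the symbol has lower order terms.

\begin{remark}
The criteria mentioned above do not reach this problem. Since $a_j\ll N$, the pigeonhole principle gives $\sharp\cE_N(1)\gg N^3$, which violates the hypotheses of \cite[Theorems~1 and~2]{AEM}. The sum of $|a_j-a_k|^{-1/2}$ over the differences exceeding $1$ is $\gg N^{3/2}$, which is too large for \cite[Theorem~2.1]{KW}. The reduction in \cite[Proposition~3.1]{TZZ} requires $\sharp\cE_N(2/N)=o(N^{7/3})$, and we do not know such a bound for general $\phi$.
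\end{remark}

\noindent\textbf{Strategy.}
Each pair $(j,k)$ contributes $O(N^{-2})$ to the $L^1$ norm of \eqref{eq:smooth}. We may therefore discard the pairs at which certain differential expressions in $\phi$ are small. For the remaining pairs we prove a four-point estimate which, up to a small power of $N$, reads
\[
 \gamma N^3+N^{27/11}.
\]
The second derivative test gives the exponent $5/2$ here. To do better we pass to the Legendre transform of $\phi$, where two arguments are available. Each fails for some Hamiltonians, but a differential identity shows that they rarely fail at the same point.

We then separate the frequencies from the differences $a_j-a_k$ by Mellin inversion, in the localized form of \cite[Lemma~3.2]{TZZ}. As in \cite{AEM}, the sum over frequencies is controlled by a high moment of the zeta function, in our case the twelfth. The smoothness of $\phi$ also gives pointwise cancellation in the sum over differences. Together these allow any four-point exponent below $37/15$, and $27/11<37/15$.

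\medskip

\noindent\textbf{Organization.}
The count of quadruples is carried out in Section~\ref{sec:count}. In Section~\ref{sec:mellin} it is turned into a mean square estimate in time. Section~\ref{sec:end} contains the proofs of Theorems~\ref{thm:mean} and~\ref{thm:main} and of Proposition~\ref{prop:examples}.

\medskip

\noindent\textbf{Notation.}
We write $\ee(x)=\exp(2\pi ix)$ and $\widehat g(\xi)=\int g(x)\ee(-x\xi)\dd x$. We put $\tau=N^{-\eta}$, where $0<\eta<1/100$ is chosen in Section~\ref{sec:end}. Implied constants may depend on $B$, $I$, $g$ and $\eta$, and $N$ is large in terms of these. The notation $U\lessapprox V$ means that $|U|\ll\tau^{-A}V$ for an \emph{absolute} constant $A$, independent of $\eta$. In particular $\log N\lessapprox1$. We write $U\approx V$ if $U\lessapprox V\lessapprox U$.

\section{A count of quadruples of levels}\label{sec:count}

We use three standard tools. The first is van der Corput's $k$-th derivative test \cite[Theorems~5.9, 5.11 and~5.13]{T}. Let $k\ge2$ and $K=2^{k-1}$. If $f\in C^k$ satisfies $0<\lambda\le|f^{(k)}|\le h\lambda$ on an interval of length at most $M$, where $M\ge1$, then the sum over that interval satisfies
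\begin{equation}\label{eq:vdc}
 \sum_n\ee(f(n))\ll h^{2/K}M\lambda^{1/(2K-2)}+M^{1-2/K}\lambda^{-1/(2K-2)}.
\end{equation}

The second is the $B$-process \cite[Lemma~3.6]{GK}. Suppose that $f\in C^4$ satisfies $|f''|\asymp\lambda$, $f'''\ll\lambda/M$ and $f^{(4)}\ll\lambda/M^2$ on an interval of length $M\ge1$. Then
\begin{equation}\label{eq:B}
 \sum_n\ee(f(n))=\sum_r\frac{\ee(f(u_r)-ru_r\pm1/8)}{|f''(u_r)|^{1/2}}+O\bigl(\lambda^{-1/2}+\log(2+\lambda M)\bigr).
\end{equation}
Here $r$ runs over the integers in the range of $f'$, the point $u_r$ is defined by $f'(u_r)=r$, and the sign is that of $f''$.

The third concerns a finite family of real numbers $\lambda_i$ and coefficients $|c_i|\le1$. For $T>0$,
\begin{equation}\label{eq:fejer}
\begin{split}
 \frac1T\int_{-T}^T\Bigl|\sum_ic_i\ee(\lambda_iy)\Bigr|^2\dd y
 &\ll\sharp\{(i,i'):|\lambda_i-\lambda_{i'}|\le1/T\}\\
 &\ll\frac1T\int_{-T}^T\Bigl|\sum_i\ee(\lambda_iy)\Bigr|^2\dd y.
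\end{split}
\end{equation}
Both inequalities follow by expanding the square against a weight: $\bigl(\sin(\pi y/2T)/(\pi y/2T)\bigr)^2$ for the first, and $\max(0,1-2|y|/T)$ for the second.

We now specify the pairs to be kept. Put
\[
 \Delta_1=3(\phi''')^2-\phi''\phi^{(4)},\qquad \Delta_2=(\phi'')^2-\phi'\phi''',
\]
and, for $x,x'\in[0,1]$,
\[
 d=\phi(x)-\phi(x'),\qquad P=\phi'''(x)d^2-3\phi'(x)\phi''(x)d+2\phi'(x)^3.
\]
The last expression is chosen so that
\begin{equation}\label{eq:third}
 \partial_x^3\log|d|=P/d^3.
\end{equation}
Let $\rho=\tau^{23}$ and $L=\lceil\tau^{-24}\rceil$, and divide $(0,1]$ into $L$ half-open intervals of equal length. Such an interval $\cJ$ is \emph{regular} if $|\phi'|\ge\rho$ and $|\phi''|\ge\rho$ on $\cJ$, and at least one of the inequalities $|\Delta_1|\ge\rho$, $|\Delta_2|\ge\rho$ holds on all of $\cJ$. A square $\cJ\times\cK$ is \emph{regular} if $\cJ$ and $\cK$ are regular and $|d|\ge\rho$, $|P|\ge\rho$ on $\cJ\times\cK$.

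\begin{lemma}\label{lem:irregular}
The squares that are not regular have total area $O(\tau+m_\phi(\tau))$.
\end{lemma}

\begin{proof}
The functions in the definition have bounded Lipschitz constants, and $1/L\le\tau\rho$. A square is therefore regular as soon as the conditions hold at one of its points with $2\rho$ in place of $\rho$. It suffices to bound the measure of the points $(x,x')$ at which these stronger conditions fail.

If $f\in C^2[0,1]$ has $f''\ll1$, and $0<\lambda\le1$, then
\begin{equation}\label{eq:sublevel}
 \meas\{x:|f(x)|\le\varepsilon,\ |f'(x)|\ge\lambda\}\ll\varepsilon\lambda^{-2}.
\end{equation}
Indeed, cut $[0,1]$ into $O(1/\lambda)$ intervals on which $f'$ varies by at most $\lambda/2$. Each of them contributes $O(\varepsilon/\lambda)$.

Let $\Omega=\{x:|\phi''(x)|>\tau,\ |\phi'(x)|>\tau^3\}$. By \eqref{eq:sublevel} with $f=\phi'$, the complement of $\Omega$ has measure at most $m_\phi(\tau)+O(\tau)$. So we may assume that $x,x'\in\Omega$.

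Since $\Delta_2'=\phi''\phi'''-\phi'\phi^{(4)}$, we have the identity
\[
 (\phi')^2\Delta_1+5(\phi'')^2\Delta_2-3\Delta_2^2=2(\phi'')^4+\phi'\phi''\Delta_2'.
\]
At a point of $\Omega$ where $|\Delta_1|$ and $|\Delta_2|$ are both less than $2\rho$, it gives $|\Delta_2'|\gg\tau^4$. By \eqref{eq:sublevel} with $f=\Delta_2$, such points have measure $O(\rho\tau^{-8})=O(\tau)$.

Finally, fix $x\in\Omega$ and regard $P$ as a polynomial in $d\in[-2B,2B]$. Its degree is at most two, and $|P(0)|\ge2\tau^9$. The set where $|P|\le2\rho$ consists of at most two intervals. If their total length is $l>0$, Lagrange interpolation at three of their points, spaced at least $l/3$ apart, gives $|P(0)|\ll\rho/l^2$. Hence $l\ll\tau^7$. It follows that $\min(|d|,|P|)<2\rho$ confines $\phi(x')$ to at most three intervals of length $O(\tau^7)$. By \eqref{eq:sublevel} with $\lambda=\tau^3$, the corresponding $x'\in\Omega$ have measure $O(\tau)$.
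\end{proof}

The next lemma will be applied both to $\phi$ and to a dual function.

\begin{lemma}\label{lem:short}
Let $M\ge1$, and let $f\in C^2$ satisfy $|f'|\gtrapprox1$ and $|f''|\approx1/M$ on an interval of length $O(M)$. Let $S(y)=\sum_n\ee(yf(n))$, summed over that interval. Then
\[
 \int_{-Y}^Y|S(y)|^2\dd y\lessapprox YM\quad(Y\ge1),\qquad
 \int_{-\sqrt M}^{\sqrt M}|S(y)|^4\dd y\lessapprox M^3.
\]
\end{lemma}

\begin{proof}
The values $f(n)$ are spaced $\gtrapprox1$ apart, so the first bound follows from \eqref{eq:fejer}. For $|y|\le1$ we have $|S(y)|^2\ll M^2$. For $1\le|y|\le\sqrt M$, the case $k=2$ of \eqref{eq:vdc} gives $|S(y)|^2\lessapprox M|y|\le M^{3/2}$. Multiplying these estimates by the first bound, with $Y=1$ and $Y=\sqrt M$ respectively, proves the second.
\end{proof}

For an interval $\cJ$ put $S_\cJ(y)=\sum_{j/N\in\cJ}\ee(ya_j)$. If $\cJ$ is regular, the fourth moment can be controlled well beyond $\sqrt N$.

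\begin{lemma}\label{lem:long}
For every regular interval $\cJ$,
\[
 \int_{|y|\le N^{6/11}}|S_\cJ(y)|^4\dd y\lessapprox N^3.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:short} applies with $f(u)=N\phi(u/N)$ and $M=N$. By that lemma and symmetry, it suffices to bound the integral over $[Y,2Y]$, where
\[
 N^{1/2}\le Y\le N^{6/11}.
\]

Let $W=\phi'(\cJ)$, and let $\xi:W\to\cJ$ be the inverse of $\phi'$. Define
\[
 \beta(w)=\phi(\xi(w)),\qquad \psi(w)=w\xi(w)-\beta(w).
\]
Thus $\psi$ is the Legendre transform of $\phi$, and $\psi'=\xi$. With the right-hand sides evaluated at $\xi(w)$, we have
\begin{equation}\label{eq:legendre}
 \psi''=\frac1{\phi''},\qquad \psi^{(4)}=\frac{\Delta_1}{(\phi'')^5},\qquad
 \beta'=\frac{\phi'}{\phi''},\qquad \beta''=\frac{\Delta_2}{(\phi'')^3}.
\end{equation}

Let $\mu=\inf_\cJ|\phi''|$. Since $\mu\ge\rho\ge1/L$, we have $|\phi''|\asymp\mu$ on $\cJ$. For the same reason, $f(u)=yN\phi(u/N)$ satisfies the hypotheses of \eqref{eq:B} with $M=N/L$ and $\lambda=y\mu/N$. For $Y\le y\le2Y$ we obtain
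\begin{equation}\label{eq:dual}
 |S_\cJ(y)|\lessapprox(N/Y)^{1/2}\bigl(|S^*(y)|+1\bigr),
\end{equation}
where
\[
 S^*(y)=\sum_{r\in yW\cap\ZZ}\omega(r/y)\,\ee\bigl(-Ny\psi(r/y)\bigr),\qquad \omega=|\psi''|^{1/2}.
\]
The weight satisfies $\omega\lessapprox1$ and $\omega'\lessapprox1$.

\medskip

\noindent\textbf{Case 1: $|\Delta_1|\ge\rho$ on $\cJ$.}
This case is the classical exponent pair $(2/7,4/7)$. By \eqref{eq:legendre}, the fourth derivative in $r$ of the phase of $S^*$ has absolute value $\approx NY^{-3}$. Partial summation and the case $k=4$ of \eqref{eq:vdc} give
\[
 S^*(y)\lessapprox N^{1/14}Y^{11/14}+N^{-1/14}Y^{27/28}\ll N^{1/14}Y^{11/14},
\]
because $Y\le N^{4/5}$. Hence $|S_\cJ(y)|^2\lessapprox N^{8/7}Y^{4/7}$. With the mean square bound of Lemma~\ref{lem:short}, this yields
\[
 \int_Y^{2Y}|S_\cJ(y)|^4\dd y\lessapprox N^{15/7}Y^{11/7}\le N^3.
\]

\noindent\textbf{Case 2: $|\Delta_2|\ge\rho$ on $\cJ$.}
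Here we reduce to the fourth moment of a dual sequence, a device used for monomials by Robert and Sargos \cite{RoSa}. Put $V=(Y/N)^{1/2}\le1$. Fix $y_0\in[Y,2Y]$, and let $y=y_0+v$ with $0\le v\le V$. At the cost of $O(1)$ terms, we restrict $r$ in $S^*(y)$ to the interval
\[
 W_0=y_0W\cap(y_0+V)W.
\]
It is independent of $v$, is contained in $yW$, and has length $O(Y)$.

Since $\partial_y\bigl(-y\psi(r/y)\bigr)=\beta(r/y)$, for real $r\in W_0$ we have
\[
 -Ny\psi(r/y)=-Ny_0\psi(r/y_0)+Nv\beta(r/y_0)+\theta_v(r),
\]
where
\[
 \theta_v(r)=N\int_0^v\Bigl(\beta\Bigl(\frac r{y_0+v'}\Bigr)-\beta\Bigl(\frac r{y_0}\Bigr)\Bigr)\dd v'.
\]
As $\partial_y\partial_r\beta(r/y)\lessapprox Y^{-2}$, we get $\theta_v'(r)\lessapprox NV^2Y^{-2}=1/Y$. Thus $\omega(r/y)\ee(\theta_v(r))$ is $\lessapprox1$, and its derivative in $r$ is $\lessapprox1/Y$, uniformly in $v$. We remove this factor by partial summation and apply Minkowski's inequality. The result is
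\[
 \int_0^V|S^*(y_0+v)|^4\dd v\lessapprox1+\max_{W_1}\int_0^V\Bigl|\sum_{r\in W_1}c_r\ee\bigl(Nv\beta(r/y_0)\bigr)\Bigr|^4\dd v,
\]
where $W_1$ runs over the subintervals of $W_0$, and the $c_r$ are unimodular and independent of $v$.

Applying \eqref{eq:fejer} to the square of the sum, we may replace $c_r$ by $1$ and $[0,V]$ by $[-V,V]$. Now put $f(r)=Y\beta(r/y_0)$ and $u=Nv/Y$. Then $|u|\le(N/Y)^{1/2}\le\sqrt Y$, and \eqref{eq:legendre} gives $|f'|\gtrapprox1$ and $|f''|\approx1/Y$. Lemma~\ref{lem:short} with $M=Y$ therefore shows that
\[
 \int_0^V|S^*(y_0+v)|^4\dd v\lessapprox Y^4/N.
\]
We cover $[Y,2Y]$ by $O(Y/V)$ intervals of length $V$ and use \eqref{eq:dual}. This gives
\[
 \int_Y^{2Y}|S_\cJ(y)|^4\dd y\lessapprox\frac{N^2}{Y^2}\cdot\frac YV\cdot\frac{Y^4}N=N^{3/2}Y^{5/2}\le N^3.\qedhere
\]
\end{proof}

Let $\cE_{\cJ,\cK}(\gamma)$ be the set of $(j,k,j',k')\in\cE_N(\gamma)$ with $j/N,j'/N\in\cJ$ and $k/N,k'/N\in\cK$.

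\begin{proposition}\label{prop:energy}
For regular intervals $\cJ,\cK$ and every $\gamma>0$,
\[
 \sharp\cE_{\cJ,\cK}(\gamma)\lessapprox\gamma N^3+N^{27/11}.
\]
\end{proposition}

\begin{proof}
By monotonicity we may assume that $\gamma\ge N^{-6/11}$. Then \eqref{eq:fejer}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:long} give
\[
 \sharp\cE_{\cJ,\cK}(\gamma)\ll\gamma\int_{-1/\gamma}^{1/\gamma}|S_\cJ(y)|^2|S_\cK(y)|^2\dd y\lessapprox\gamma N^3.\qedhere
\]
\end{proof}

\section{Mellin reduction to the twelfth moment}\label{sec:mellin}

In this section $\cJ\times\cK$ is a fixed regular square, and sums over $j,k$ are restricted to $(j/N,k/N)\in\cJ\times\cK$. Put $z_{jk}=|a_j-a_k|$ and
\begin{equation}\label{eq:F}
 F(t)=F_{\cJ,\cK}(t)=\sum_{n\ge1}\widehat g(n/N)\sum_{j,k}\ee(tnz_{jk}).
\end{equation}
The trivial bound for $F$ is $N^3$, and we need to save more than a factor $N$.

\begin{proposition}\label{prop:reduction}
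We have
\[
 \int_I|F(t)|^2\dd t\lessapprox N^{4-1/99}.
\]
\end{proposition}

\subsection{Dyadic decomposition of the frequencies}

On the square, $|d|$ is at least $\rho$ and varies by $O(\tau\rho)$. Hence there is $H$ such that
\[
 H\le z_{jk}\le2H,\qquad \rho N\le H\ll N.
\]
Choose $w\in C_c^\infty((1/2,2))$ with $\sum_Jw(n/J)=1$ for $n\ge1$, where $J$ runs over $1,2,4,\dots$. Let $F_J$ be the sum \eqref{eq:F} with the factor $w(n/J)$ inserted. As $\widehat g$ decays rapidly,
\begin{equation}\label{eq:dyadic}
 F(t)=\sum_{J\le N/\tau}F_J(t)+O(1).
\end{equation}
Fix $J\le N/\tau$, and set
\[
 X=JH\approx JN,\qquad \cT=[aX/2,\,100bX],
\]
\[
 D(u)=\sum_{n\ge1}w(n/J)\widehat g(n/N)n^{iu},\qquad Z(u)=\sum_{j,k}z_{jk}^{iu}.
\]

\subsection{Separation of the variables}

The following is the argument of \cite[Lemma~3.2]{TZZ}. That lemma is stated for one particular sequence, so we include the proof.

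\begin{lemma}\label{lem:mellin}
We have
\[
 \int_I|F_J(t)|^2\dd t\ll\frac1X\int_\cT|D(u)Z(u)|^2\dd u+\frac{N^4}{H^2}.
\]
\end{lemma}

\begin{proof}
Every product $nz_{jk}$ occurring in $F_J$ lies in $[X/2,4X]$. Take $\chi\in C_c^\infty((-\log4,\log8))$ equal to $1$ on $[-\log2,\log4]$, and put
\[
 K(t,u)=\int_\RR\chi(v)\,\ee(tXe^v)\,e^{-iuv}\dd v.
\]
Fourier inversion at the points $v=\log(nz_{jk}/X)$ gives
\[
 F_J(t)=\frac1{2\pi}\int_\RR K(t,u)X^{-iu}D(u)Z(u)\dd u.
\]

Let $t\in I$ and $u\notin\cT$. On the support of $\chi$, the phase $2\pi tXe^v-uv$ has derivative $\gg X+|u|$ in absolute value, and its higher derivatives are $O(X)$. Two integrations by parts give $K(t,u)\ll(X+|u|)^{-2}$. Since $DZ\ll JN^2$, the range $u\notin\cT$ contributes $O(JN^2/X)=O(N^2/H)$ to $F_J(t)$.

The range $u\in\cT$ contributes $\int\chi(v)h(v)\ee(tXe^v)\dd v$, where
\[
 h(v)=\frac1{2\pi}\int_\cT X^{-iu}D(u)Z(u)e^{-iuv}\dd u.
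\]
After the substitution $x=Xe^v$, Plancherel's theorem bounds the integral over $t\in\RR$ of the squared modulus of this contribution by $O(X^{-1}\|h\|_2^2)$. By Plancherel's theorem again, $\|h\|_2^2\ll\int_\cT|DZ|^2\dd u$.
\end{proof}

\subsection{The sum over frequencies}

We use Heath-Brown's theorem \cite{HB} that
\begin{equation}\label{eq:HB}
 \int_{-T}^T|\zeta(\tfrac12+iu)|^{12}\dd u\ll T^2(\log T)^{17}\qquad(T\ge2).
\end{equation}

\begin{lemma}\label{lem:D}
We have $\int_\cT|D(u)|^{12}\dd u\lessapprox J^6X^2$.
\end{lemma}

\begin{proof}
Each derivative of $x\mapsto w(x)\widehat g(Jx/N)$ is bounded uniformly in $J$ and $N$. The Mellin transform $\Phi(s)$ of this function is therefore $O((1+|s|)^{-3})$ in the strip $1/2\le\operatorname{Re}s\le2$. We have
\[
 D(u)=\frac1{2\pi i}\int_{\operatorname{Re}s=2}\Phi(s)J^s\zeta(s-iu)\dd s.
\]
Move the contour to $\operatorname{Re}s=1/2$. For $u\in\cT$, the pole at $s=1+iu$ contributes $O(JX^{-3})=O(1)$. Hence
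\[
 |D(u)|\ll1+J^{1/2}\int_\RR\frac{|\zeta(\frac12+iv-iu)|}{(1+|v|)^3}\dd v.
\]
Minkowski's inequality and \eqref{eq:HB}, with $T\asymp X+|v|$, now give $\|D\|_{L^{12}(\cT)}\ll J^{1/2}X^{1/6}(\log X)^2$.
\end{proof}

\subsection{The sum over differences}

\begin{lemma}\label{lem:Z}
We have
\[
 \sup_{u\in\cT}|Z(u)|\lessapprox N^{11/6},\qquad \int_\cT|Z(u)|^2\dd u\lessapprox N^{49/11}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and $u\in\cT$. Up to an additive constant, the phase of the sum over $j$ is
\[
 f(j)=\frac u{2\pi}\log|\phi(j/N)-\phi(k/N)|.
\]
By \eqref{eq:third} and regularity, $|f'''|\approx X/N^3\approx J/N^2$. The case $k=3$ of \eqref{eq:vdc} shows that this sum is
\[
 \lessapprox N^{2/3}J^{1/6}+N^{5/6}J^{-1/6}\lessapprox N^{5/6}.
\]
Summing over the second index proves the first bound.

If $|\log z_{jk}-\log z_{j'k'}|\ll1/X$, then $|z_{jk}-z_{j'k'}|\ll1/J$. Moreover, $a_j-a_k$ has constant sign on the square. So \eqref{eq:fejer} and Proposition~\ref{prop:energy} give, for some $C=C(I)$,
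\[
 \int_\cT|Z(u)|^2\dd u\ll X\,\sharp\cE_{\cJ,\cK}(C/J)\lessapprox N^4+JN^{38/11}\lessapprox N^{49/11}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}

\begin{proof}
By H\"older's inequality and Lemmas~\ref{lem:D} and~\ref{lem:Z},
\begin{align*}
 \frac1X\int_\cT|DZ|^2\dd u
 &\le\frac1X\Bigl(\int_\cT|D|^{12}\dd u\Bigr)^{1/6}\Bigl(\sup_\cT|Z|\Bigr)^{1/3}\Bigl(\int_\cT|Z|^2\dd u\Bigr)^{5/6}\\
 &\lessapprox JX^{-2/3}N^{11/18+245/66}.
\end{align*}
Here $JX^{-2/3}\approx J^{1/3}N^{-2/3}\lessapprox N^{-1/3}$, and
\[
 -\frac13+\frac{11}{18}+\frac{245}{66}=4-\frac1{99}.
\]
Since $N^4/H^2\lessapprox N^2$, Lemma~\ref{lem:mellin} gives $\int_I|F_J|^2\dd t\lessapprox N^{4-1/99}$. There are $O(\log N)$ values of $J$ in \eqref{eq:dyadic}, so the proposition follows.
\end{proof}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
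We may assume that $N$ is large. For $z\in\RR$ put
\[
 G(z,t)=\sum_{\ell\ne0}g\bigl(N(tz-\ell)\bigr).
\]
This function is even in $z$, and $R_N^\circ(g,t)=N^{-1}\sum_{j\ne k}G(a_j-a_k,t)$. If $b|z|\le1/2$, then $G(z,t)=0$ on $I$. Otherwise $O(|z|)$ values of $\ell$ contribute, each with $L^1(I)$ norm $O(1/(N|z|))$. In both cases
\[
 \int_I|G(z,t)|\dd t\ll1/N.
\]
Each square contains $O(N^2/L^2)$ points $(j/N,k/N)$. By Lemma~\ref{lem:irregular}, the squares that are not regular contain $O(N^2(\tau+m_\phi(\tau)))$ such points, including all those with $j=k$. Their contribution to $R_N^\circ$ thus has $L^1(I)$ norm $O(\tau+m_\phi(\tau))$.

On a regular square we have $z_{jk}\ge\rho N$, so $g(Ntz_{jk})=0$ for $t\in I$. We may then restore the term $\ell=0$ and apply Poisson summation:
\[
 G(z_{jk},t)=\frac1N\sum_{n\in\ZZ}\widehat g(n/N)\ee(tnz_{jk}).
\]
Summed over all regular squares, the terms $n=0$ contribute $\widehat g(0)+O(\tau+m_\phi(\tau))$ to $R_N^\circ$. The other terms contribute $2N^{-2}\operatorname{Re}\sum_{\cJ,\cK}F_{\cJ,\cK}(t)$. There are at most $L^2\lessapprox1$ squares. By Proposition~\ref{prop:reduction} and the Cauchy--Schwarz inequality, there is therefore an absolute constant $A>0$ such that
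\[
 \int_I|R_N^\circ(g,t)-\widehat g(0)|\dd t\ll\tau+m_\phi(\tau)+\tau^{-A}N^{-1/198}.
\]
We choose $\eta=1/(198(A+1))$, so that the last term equals $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R_N(s,-t)=R_N(s,t)$, we consider $t>0$. For $N>2s$ we have
\begin{equation}\label{eq:split}
 R_N(s,t)=R_N^\circ(\mathbf 1_{[-s,s]},t)+Q_N(s/t).
\end{equation}
Fix real even functions $g_1,g_2,\ldots\in C_c^\infty(\RR)$ such that every $\mathbf 1_{[-s,s]}$ lies between two of them with integrals arbitrarily close to $2s$. Note that $R_N^\circ(g,t)$ is monotone in $g$.

(1) The hypothesis on $\phi''$ gives $m_\phi(N^{-\eta})\to0$. Applying Theorem~\ref{thm:mean} to the $g_i$, we find that $R_N^\circ(\mathbf 1_{[-s,s]},\cdot)\to2s$ in $L^1(I)$. For $t\in I$ we have $Q_N(s/b)\le Q_N(s/t)\le Q_N(s/a)$, so the equivalence follows from \eqref{eq:split}.

(2) Put $\delta=\eta\min(1,\kappa)/4$ and $e_{N,i}(t)=|R_N^\circ(g_i,t)-\widehat g_i(0)|$. Theorem~\ref{thm:mean} gives $\int_Ie_{N,i}\dd t\ll N^{-4\delta}$ for each $i$ and $I$. Exhausting $(0,\infty)$ by compact intervals, we see that for almost every $t>0$ all the sums
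\[
 C_i(t)=\sum_{N\ge1}N^{-1+2\delta}e_{N,i}(t)
\]
are finite. For such $t$ define
\[
 e_N(t)=\sum_{i\ge1}\frac{2^{-i}e_{N,i}(t)}{1+C_i(t)},\qquad
 \mathcal X_t=\{N:e_N(t)>N^{-\delta}\}.
\]
Then
\[
 \sum_{N\in\mathcal X_t}N^{-1+\delta}\le\sum_{N\ge1}N^{-1+2\delta}e_N(t)\le1,
\]
so $\mathcal X_t$ has at most $X^{1-\delta}$ elements up to $X$. Outside $\mathcal X_t$ we have $e_{N,i}(t)\to0$ for every $i$, and hence $R_N^\circ(\mathbf 1_{[-s,s]},t)\to2s$ for every $s$. As $Q_N(s/t)\to0$, the assertion follows from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(1) We may assume that $\phi'$ has a zero $x_0$, which is then unique. Fix $s$, and call $k\ne j$ a partner of $j$ if $|a_j-a_k|\le s/N$. On either side of $x_0$ the levels are monotone with gaps $\gg1/N$, so each $j$ has $O_s(1)$ partners. It is enough to show that only $o(N)$ indices have one.

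Fix $\varepsilon>0$. Discard the $O(\varepsilon N)$ indices for which $j/N$ is within $\varepsilon$ of $x_0$ or of an endpoint of the domain of $\sigma$. For large $N$, a remaining index $j$ has no partner on its own side of $x_0$. This settles the monotone case. A partner on the other side can exist only if $\sigma(j/N)$ is defined and
\begin{equation}\label{eq:partner}
 \|N\sigma(j/N)\|\ll_{\varepsilon,s}1/N.
\end{equation}
Up to measure $\varepsilon$, the remaining part of the domain of $\sigma$ is covered by finitely many compact intervals on which $\sigma''$ has no zero. On each of them \eqref{eq:vdc} gives $\sum_j\ee(hN\sigma(j/N))\ll_{h,\varepsilon}N^{1/2}$ for every integer $h\ne0$. By Weyl's criterion, \eqref{eq:partner} holds for $o(N)$ of these indices. Now let $\varepsilon\to0$.

(2) This is the familiar obstruction from good rational approximations; compare \cite{RS}. Almost every $t>0$ has unbounded partial quotients. For such $t$ there is a sequence of pairs $(N,q)$ of positive integers, tending to infinity, with $|t-N/q|=o(q^{-2})$. Since $a_j=(N+j)^2/N$, along this sequence we have
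\[
 ta_j=\frac{(N+j)^2}q+o(1/N),
\]
uniformly for $1\le j\le N$. Thus every number $N\|t(a_j-a_k)\|$ is within $o(1)$ of an integer multiple of $N/q$, and $N/q\to t$. It follows that $R_N(t/3,t)=R_N(2t/3,t)$ for infinitely many $N$. So convergence to $2s$ fails for at least one of $s=t/3$ and $s=2t/3$.
\end{proof}

\end{document}
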